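\documentclass[reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\clip}{\operatorname{clip}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}

\title{The optimal gap for multidimensional balanced allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the multidimensional balls-into-bins problem of Broder and Mitzenmacher, each
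ball is a uniformly random vector in $\{0,1\}^D$ with $f$ ones, and it must be
placed online in one of two random bins out of $n$. The gap is the largest amount
by which a bin exceeds the average load in some coordinate. We settle the heavily
loaded case. For $1\le f\le D/2$, $D\le\exp(n^{1/10})$ and any number
$m\ge5nD$ of balls, the optimal expected gap is
\[
  \log_2\log n+\Theta\Big(\sqrt f+\frac{\log D}{\log n}\Big),
\]
up to an additive constant. One efficient algorithm attains the upper bound for
every $m$. In polynomial dimension, vector balls therefore cost an additive
$\Theta(\sqrt f)$ over scalar balls, and the classical gap $\log_2\log n$
survives to first order exactly when $f=o((\log\log n)^2)$.
\end{abstract}

\maketitle

\section{Introduction}

The power of two choices is a basic principle of randomized load balancing. If
each ball goes to the lighter of two random bins out of $n$, the fullest bin
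exceeds the average by only $\log_2\log n+O(1)$. Azar, Broder, Karlin and Upfal
\cite{ABKU} proved this for $n$ balls. Berenbrink, Czumaj, Steger and V\"ocking
\cite{BCSV} proved that it remains true however many balls are thrown.

Often one item loads several resources at once. A document stored on a server of
a search engine, for example, lengthens the index of every word that it contains.
With this application in mind, Broder and Mitzenmacher \cite{BM} introduced
\emph{multidimensional balanced allocations}. Each ball is the indicator vector
of an independent uniformly random $f$-subset of $[D]$. It is offered two
independent uniformly random bins, and it must be placed in one of them at once
and for good. Let $X_{b,i}(m)$ be the load of bin $b$ in coordinate $i$ after $m$
balls. The objective is
\[
  \Gap(m):=\max_{b\in[n],\,i\in[D]}\big(X_{b,i}(m)-\bar X_i(m)\big),
  \qquad \bar X_i(m):=\frac1n\sum_{b\in[n]}X_{b,i}(m).
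\]
A single binary decision now has to serve $f$ coordinates, which usually disagree
about the better bin.

Broder and Mitzenmacher obtained a doubly logarithmic bound for light loads. The
question of what two choices can achieve for large $m$, the analogue of
\cite{BCSV}, remained open. We answer it with matching bounds.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C,n_0>0$ with the following property. Let
$n\ge n_0$, $D\le\exp(n^{1/10})$ and $1\le f\le D/2$.
\begin{itemize}
\item For every $m\ge5nD$, every online algorithm satisfies
\begin{equation}\label{eq:LB}
  \EE\Gap(m)\ge\log_2\log n+c\Big(\sqrt f+\frac{\log D}{\log n}\Big)-C.
\end{equation}
\item There is an efficient online algorithm such that, for every $m\ge0$,
\begin{equation}\label{eq:UB}
  \Gap(m)\le\log_2\log n+C\Big(\sqrt f+\frac{\log D}{\log n}\Big)
\end{equation}
with probability at least $1-1/(nD)$. The same bound holds for $\EE\Gap(m)$.
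\end{itemize}
\end{theorem}

\begin{remark}[Information available to the algorithm]
The lower bound applies to randomized algorithms that know $m$ and see the whole
past. The algorithm in the upper bound is randomized and does not know $m$. It
reads the loads of all bins, and uses $O(nD)$ arithmetic operations per ball.
\end{remark}

When $D\le n^{O(1)}$, the optimal gap is thus
$\log_2\log n+\Theta(\sqrt f)\pm O(1)$, whatever the dimension and the number of
balls. For bounded $f$ it is within a constant of the scalar gap. For
$f\gg(\log\log n)^2$ it is $\Theta(\sqrt f)$, with no logarithmic factor, although
the maximum runs over $nD$ entries.

Some related questions are not addressed here. We do not determine the optimal
gap for $m\ll nD$, and we do not treat coordinates with unequal frequencies. It
would also be interesting to attain \eqref{eq:UB} by a rule that inspects only
the two offered bins.

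\subsection{Previous work}
For the scalar theory we refer to the survey of Wieder \cite{Wieder}. Peres,
Talwar and Wieder \cite{PTW} bounded the gap at all times by an exponential
potential. Talwar and Wieder \cite{TW} combined such a bound with a layered
induction on a short final window, which gives a simple proof of a doubly
logarithmic gap under heavy load. Our upper bound also has these two stages.

In the multidimensional model, Broder and Mitzenmacher \cite{BM} proved a bound
of order $\log\log(nD)$ in a lightly loaded regime. A preprint of Narang, Dutta
and Bhattacherjee \cite{NDB} takes up the case $m\gg n$ and announces an
$O(\log\log n)$ bound on the expected gap. By \eqref{eq:LB}, a bound of that form
can hold only when $f=O((\log\log n)^2)$.

The term $\sqrt f$ belongs to discrepancy theory. In online vector balancing, each
arriving vector receives a sign, so there are two bins and both are always
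available. For arbitrary vectors of Euclidean norm $\sqrt f$, the known
guarantees exceed $\sqrt f$ by a factor that grows with the horizon
\cite{ALS,KRR}. For dense random sign vectors, Bansal and Spencer \cite{BS}
removed this factor at every prescribed time. For random $f$-sparse binary
vectors, Altschuler and Tikhomirov \cite{AT} showed that the optimal discrepancy
of $\Theta(D)$ arrivals is $\Theta(\sqrt f+\log\log D)$. Wengiel \cite{Wengiel}
extended their upper bound to every prescribed time.

These results do not cover $n$ bins with random offers. Here the offers are
themselves a source of imbalance, and a bin can gain load only when it is
offered. Some bins therefore lag far behind the average. No two-sided barrier at
the scale of \eqref{eq:UB} can be maintained when $f$ is small.

\subsection{Proof overview}

\subsubsection{Lower bound}
Each term of \eqref{eq:LB} comes from its own part of the input. Over the first
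$m-O(nD/f)$ balls, the noise in the supports spreads the loads over a range of
order $\sqrt f$, faster than one decision per ball can correct. Over the next
$O(nD/f)$ balls, the layered argument of \cite{ABKU} lifts some bin by a further
$\log_2\log n-O(1)$ in every coordinate. Over the last $O(nD/f)$ balls, in some
coordinate, the top bin is offered as both choices about $\log D/\log n$ times.

\subsubsection{Upper bound}
We measure each load from a moving reference level, one for each coordinate, and
call the difference its \emph{height}. Every bin makes a bid for the arriving
ball, and the two offered bins compare their bids. We move the reference levels
so that the drift of a bin's heights is governed by its own bid. The bid in turn
is designed so that each of the $D$ heights of the bin receives a prescribed
drift, up to a small error.

The prescribed drift pushes deep entries up and repels all entries from a barrier
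at height zero. A bin with too many entries near the barrier cannot realize all
these drifts at once. Such a bin is \emph{congested}, and it simply bids low until
it recovers. This gives moment bounds that do not depend on time. They show that
few entries pass the barrier, and that the reference levels stay within
$O(\sqrt f)$ of the true averages.

An entry above a threshold $\Theta=O(1+\log f)$ lets its bin \emph{object} to the
ball. An objecting bin gets the ball only if the other offered bin is at least as
high. Hence the fraction of entries above $\Theta+k$ is essentially squared each
time $k$ increases by one, which accounts for the term $\log_2\log n$.

\begin{remark}[Sources of the techniques]
An inverse-square potential with an exponential continuation, combined with
priority for rare high entries and a union bound over witnessing arrivals, is due
to Altschuler and Tikhomirov \cite{AT}. The inverse-square potential appears
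earlier in \cite{BS}. A pairwise rule whose rates are linear in a score of each
bin is used by Bansal and Kuszmaul \cite{BK} for scalar balls. Wengiel
\cite{Wengiel} controls level sets by moments of elementary symmetric
polynomials, which is the role of our product moments. What we add is the
prescription of individual drifts relative to moving references, and the
one-sided treatment of congestion in Proposition~\ref{prop:lower-tail}.
\end{remark}

\subsection{Model and notation}
Ball $t$ has support $R_t$ and is offered the bins $b_t,b_t'$. These are all
independent and uniform, and $b_t=b_t'$ is allowed. The recipient is
$b_t^*\in\{b_t,b_t'\}$. We write $\cF_t$ for the history of the first $t$ steps,
including the algorithm's randomness, and put $p:=f/D\le1/2$. A pair $(b,i)$ is an
\emph{entry}, and the entries with a given $i$ form \emph{column} $i$. We write
$x_+:=\max\{x,0\}$, and $\log$ is the natural logarithm. Throughout, the
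parameters satisfy the hypotheses of Theorem~\ref{thm:main}, and $n$ exceeds a
sufficiently large absolute constant.

\section{Lower bound}\label{sec:lower}

Fix an online algorithm, and define
\[
  \mu_i(t):=\frac1n\sum_b\big(X_{b,i}(t)-\bar X_i(t)\big)_+,
  \qquad T:=\lceil n/p\rceil.
\]
We prove one lemma for each term of \eqref{eq:LB}.

\begin{lemma}[Dispersion]\label{lem:dispersion}
For every $t\ge nD$, we have $\EE\max_i\mu_i(t)\ge192^{-2}\sqrt f-1$.
\end{lemma}

\begin{proof}
Let $\sigma:=\sqrt f/192$. We may assume $\sigma\ge1$. Put
$J:=\lfloor D/2\rfloor\ge D/3$, and for $j\le J$ define
\[
  w_{b,j}:=(X_{b,2j-1}-\bar X_{2j-1})-(X_{b,2j}-\bar X_{2j}).
\]
A step with support $R$ and recipient $b^*$ adds
$\xi_j(\ind_{\{b=b^*\}}-1/n)$ to $w_{b,j}$, where
$\xi_j:=\ind_{\{2j-1\in R\}}-\ind_{\{2j\in R\}}$. By symmetry the $\xi_j$ are
centered and uncorrelated. Their variance is
\[
  q:=\frac{2f(D-f)}{D(D-1)}\in[p,2p],\qquad\text{so that}\qquad f/3\le qJ\le f.
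\]

Let $G(w):=w^2/2$ for $|w|\le2\sigma$, and $G(w):=2\sigma|w|-2\sigma^2$
otherwise. Then $|G'|\le2\sigma$ and
\[
  G(w+u)\ge G(w)+G'(w)u+\tfrac12u^2\ind_{\{|w|\le\sigma\}}\qquad(|u|\le1).
\]
So in one step, $\Psi:=\sum_{b,j}G(w_{b,j})$ increases by at least
\[
  \sum_j\xi_jG'(w_{b^*,j})-\frac1n\sum_{b,j}\xi_jG'(w_{b,j})
  +\frac18\sum_j\xi_j^2\ind_{\{|w_{b^*,j}|\le\sigma\}}.
\]
We take expectations given the past. The middle term has mean zero. For each of
the two offered bins $b$, we have $\EE|\sum_j\xi_jG'(w_{b,j})|\le2\sigma\sqrt f$.
Hence the first term has mean at least $-4\sigma\sqrt f=-f/48\ge-qJ/16$.

At most a fraction $2\Psi/(nJ\sigma^2)$ of the pairs $(b,j)$ have
$|w_{b,j}|>\sigma$. The recipient is one of two uniform bins that are independent
of $R$. Thus the last term has mean at least
$\frac18qJ\big(1-4\Psi/(nJ\sigma^2)\big)$. Writing
$v_t:=\EE\Psi(t)/(nJ\sigma^2)$, we obtain
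\[
  v_{t+1}\ge v_t+\frac{q}{2n\sigma^2}\Big(\frac18-v_t\Big).
\]
The factor $q/(2n\sigma^2)$ lies in $[1/(nD),1]$. Therefore
$v_t\ge(1-e^{-1})/8\ge1/16$ for $t\ge nD$. On the other hand,
\[
  \Psi\le2\sigma\sum_{b,i}|X_{b,i}-\bar X_i|\le4\sigma nD\max_i\mu_i .
\]
It follows that $\EE\max_i\mu_i(t)\ge\sigma/192$.
\end{proof}

\begin{lemma}[Climbing]\label{lem:climb}
For every $t\ge0$, with probability at least $1-\exp(-n^{1/3})$, every column $i$
satisfies
\[
  \max_bX_{b,i}(t+2T)\ge\bar X_i(t)+\tfrac12\mu_i(t)+\log_2\log_2n-8.
\]
\end{lemma}

\begin{proof}
Condition on $\cF_t$ and fix $i$. All loads below refer to column $i$. Put
$\mu:=\mu_i(t)$ and $x_0:=\bar X_i(t)+\mu/2-3$. Then
\[
  \frac1n\sum_b\big(X_{b,i}(t)-x_0\big)_+
  \ge\max\big\{\mu-(\mu/2-3)_+,\ 3-\mu/2\big\}\ge2.
\]
Since $x_+\le\sum_{k\ge0}\ind_{\{x\ge k\}}$, there is an integer $k\ge0$ such that
at least $2^{-k}n$ bins have load at least $x_0+k$.

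Let $\gamma_0:=2^{-k}$ and $\gamma_j:=2^{-j-3}\gamma_{j-1}^2$, so that
$\log_2(1/\gamma_j)=(k+5)2^j-j-5$. Let $j_*$ be the largest $j\ge0$ with
$(k+5)2^j\le\frac12\log_2n$, and let $j_*:=0$ if there is none. Consider
consecutive stages $j=1,\dots,j_*$, where stage $j$ has $\lceil2^{-j}T\rceil$
steps. Together they take at most $2T$ steps.

Suppose that stage $j$ starts with at least $\gamma_{j-1}n$ bins of load at least
$x:=x_0+k+j-1$. While fewer than $\gamma_jn$ bins have load at least $x+1$, at
least $\gamma_{j-1}n/2$ bins have load in $[x,x+1)$. With probability at least
$p\gamma_{j-1}^2/4$, the next ball contains $i$ and is offered only such bins. In
that case one more bin reaches $x+1$, whatever the algorithm does. The binomial
variable with these parameters over the stage has mean at least $2\gamma_jn$. By
Chernoff's inequality, the stage ends with fewer than $\gamma_jn$ bins of load at
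least $x+1$ with probability at most
$\exp(-\gamma_jn/4)\le\exp(-\sqrt n/4)$.

If all stages succeed, some bin has load at least $x_0+k+j_*$. By the choice of
$j_*$,
\[
  k+j_*\ge k+\log_2\log_2n-2-\log_2(k+5)\ge\log_2\log_2n-5.
\]
A union bound over the stages and the columns finishes the proof.
\end{proof}

\begin{lemma}[Forced balls]\label{lem:forced}
Suppose that $f\le\sqrt D$, and fix a bin $b(i)$ for each column $i$. In a block
of $T$ steps, let $N_i$ count the steps $s$ with $i\in R_s$ and $b_s=b_s'=b(i)$.
Then $\EE\max_iN_i\ge\frac12\lfloor\log D/(20\log n)\rfloor$.
\end{lemma}

\begin{proof}
Let $g:=\lfloor\log D/(20\log n)\rfloor$. We may assume $g\ge1$. Fix a set $I$ of
$\lceil D^{1/4}\rceil$ columns. For $i\in I$, let $N_i'\le N_i$ count only the
steps that also satisfy $R_s\cap I=\{i\}$. Since $(|I|-1)p\le1/2$, a step is
counted by $N_i'$ with a probability $\pi\in[p/(2n^2),p/n^2]$. Thus
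$1/(2n)\le T\pi\le2/n$. As $2g\le n$,
\[
  \PP\{N_i'=g\}\ge(T\pi/g)^g(1-T\pi)\ge\tfrac12n^{-2g}\ge\tfrac12D^{-1/10}.
\]
The $N_i'$ are coordinates of a multinomial vector, so they are negatively
associated \cite{JP}. In particular,
$\PP\{N_i'<g\text{ for all }i\in I\}\le\prod_{i\in I}\PP\{N_i'<g\}$. This product
is at most $\exp(-D^{3/20}/2)\le1/2$.
\end{proof}

\begin{proposition}\label{prop:lower}
The bound \eqref{eq:LB} holds for every $m\ge5nD$.
\end{proposition}

\begin{proof}
Let $t:=m-3T\ge nD$ and $\Delta:=\max_i(\bar X_i(m)-\bar X_i(t))$. Each
$N=n(\bar X_i(m)-\bar X_i(t))$ is binomial with mean at most $4n$, so
$\EE e^N\le e^{7n}$. Hence $\EE\Delta\le(7n+\log D)/n\le8$.

Let $\mathcal E$ be the event of Lemma~\ref{lem:climb}, and put
$\lambda:=\log_2\log_2n-8$. Let $b(i)$ be a fullest bin of column $i$ at time
$t+2T$, and define $N_i$ as in Lemma~\ref{lem:forced} for the last $T$ steps. On
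every outcome $\max_bX_{b,i}(t)\ge\bar X_i(t)+\mu_i(t)$, and loads never decrease.
Therefore, for every $i$,
\[
  \Gap(m)\ge X_{b(i),i}(m)-\bar X_i(m)
  \ge\lambda\ind_{\mathcal E}+\tfrac12\mu_i(t)+N_i-\Delta.
\]
Maximizing over $i$ and taking expectations gives
\[
  \EE\Gap(m)\ge\lambda-9
  +\max\Big\{\tfrac12\EE\max_i\mu_i(t),\ \EE\max_iN_i\Big\}.
\]
If $f\le\sqrt D$, apply Lemma~\ref{lem:dispersion}, and apply
Lemma~\ref{lem:forced} conditionally on $\cF_{t+2T}$. If $f>\sqrt D$, then
$\sqrt f\ge\frac14\log D$, and Lemma~\ref{lem:dispersion} alone suffices.
\end{proof}

\section{Upper bound}\label{sec:upper}

The algorithm keeps a reference level $s_i$ for each column. The height of an
entry is $y_{b,i}:=X_{b,i}-s_i$, and $y_b\in\RR^D$ is the vector of heights of
bin $b$. With $\bar y_i:=\frac1n\sum_by_{b,i}$,
\begin{equation}\label{eq:split}
  \Gap(m)\le\max_{b,i}y_{b,i}(m)+\max_i\big(-\bar y_i(m)\big).
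\end{equation}
We bound the two terms separately, in Propositions~\ref{prop:top}
and~\ref{prop:lower-tail}.

\subsection{The algorithm}
We make no attempt to optimize constants. Set
\[
  a:=10^7,\qquad K:=1250,\qquad\rho:=36a\sqrt f.
\]
Define the one-entry potential $H$ and its logarithmic derivative $h$ by
\begin{equation}\label{eq:H}
  H(y):=\begin{cases}\rho^2/y^2,&y\le-a,\\[2pt]
  (\rho/a)^2e^{2(y+a)/a},&y\ge-a,\end{cases}
  \qquad\quad h(y):=\frac{H'(y)}{H(y)}=\frac2{\max\{-y,a\}}.
\end{equation}
Define the threshold $\Theta$ by $H(\Theta)=K\rho f$. Since $H(0)=(36e)^2f$, we
have $0\le\Theta\le\frac a2\log\rho$. Put
\[
  U(y_b):=\frac1D\sum_iH(y_{b,i}).
\]
Bin $b$ is \emph{congested} if $U(y_b)>K$.

A bin that is not congested has the target drifts and coefficients
\begin{equation}\label{eq:alpha}
  \alpha_{b,i}:=50\Big(\frac2\rho-h(y_{b,i})\Big),\qquad
  \bar\alpha_b:=\frac1D\sum_i\alpha_{b,i},\qquad
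  z_{b,i}:=\frac{D-1}{D-f}\,(\alpha_{b,i}-\bar\alpha_b).
\end{equation}
Write $Z_b(R):=\sum_{i\in R}z_{b,i}$, and let $\clip$ denote truncation to
$[-1/10,1/10]$.

\begin{algorithm}[Allocation by bids]\label{alg}
Start with $s_i=\rho$ for all $i$, so that all heights equal $-\rho$. When a ball
with support $R$ is offered the bins $b,b'$, do the following.
\begin{enumerate}
\item \emph{Bids.} Draw an independent uniform $f$-set $R'$. Each bin $v$ bids
\[
  \phi_v:=\begin{cases}-1/4,&\text{if $v$ is congested},\\
  \bar\alpha_v+\clip Z_v(R)-\clip Z_v(R'),&\text{otherwise}.\end{cases}
\]
\item \emph{Objections.} Let $M_v:=\max_{i\in R}y_{v,i}$ and
$O:=\{v:M_v\ge\Theta\}$. If $|O|>n/4$, reset $O:=\emptyset$. Put
$\omega:=|O|/n$.
\item \emph{Placement.} If $b\in O$ or $b'\in O$, give the ball to the offered bin
with the smaller value of $M$, breaking ties by a fair coin. Otherwise give it to
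$b$ with probability
\[
  \frac12+\frac{\phi_b-\phi_{b'}}{2(1-\omega)},
\]
and to $b'$ with the remaining probability.
\item \emph{References.} Let $\bar\phi$ be the average of $\phi_v$ over
$v\notin O$, and put $\nu:=1+\omega-\bar\phi$. Add $\nu/n$ to $s_i$ for every
$i\in R$.
\end{enumerate}
\end{algorithm}

Since $|\alpha_{b,i}|\le100/a$, all bids lie in $[-1/4,1/4]$. So the probability
in step (3) is well defined, and
\begin{equation}\label{eq:nu}
  3/4\le\nu\le3/2.
\end{equation}
If $b^*$ is the recipient, the heights change by
\begin{equation}\label{eq:update}
  y_b\longmapsto y_b+u_b\ind_R,\qquad u_b:=\ind_{\{b=b^*\}}-\nu/n.
\end{equation}

\subsection{Overview of the potential}
The following heuristic explains the parameters and is not used in the proofs.
Take $n/p$ steps as the unit of time. A height then has variance of order one per
unit, and drift close to $\alpha_{b,i}$. At a distance $d\ll\rho$ below zero this
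drift is about $-100/d$, which is strong enough to keep $\EE\,d^{-2}$ of order
$\rho^{-2}$. Far below $-\rho$ the drift is about $100/\rho$, which gives an
exponential lower tail at scale $\rho$.

The linear statistic $Z_b(R)$ realizes these drifts only if it is rarely clipped.
Its variance is of order $p\sum_i\alpha_{b,i}^2$, which is at most of order
$f(1+U)/\rho^2$. This dictates both the scale $\rho\asymp\sqrt f$ and the
definition of congestion.

Congestion is a threat to deep entries, because a low bid pushes every coordinate
of the bin down. However, $\log(K+U)$ falls at rate $\Omega(1/\rho)$ during
congestion, and it rises at rate only $O(1/\rho^2)$ at other times. Multiplying
the potential of a deep entry by $K+U$ therefore pays for all its losses during
congestion.

\subsection{Drift estimates}
In this subsection we fix the current state and consider one step. Let $r_b/n$ be
the probability that bin $b$ receives the ball, given $R$ and $R'$.

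\begin{lemma}[Rates]\label{lem:rates}
For every bin $b$, we have $0\le r_b\le2$ and
\begin{equation}\label{eq:rates}
  \phi_b-2\cdot\ind_{\{M_b\ge\Theta\}}\le r_b-\nu\le\phi_b.
\end{equation}
If $b\in O$, then $r_b\le\frac2n|\{v:M_v\ge M_b\}|$.
\end{lemma}

\begin{proof}
A bin is offered with probability at most $2/n$, so $r_b\le2$. A bin $b\notin O$
wins against every member of $O$. Hence
\[
  r_b=\frac2n\bigg(|O|+\sum_{v\notin O}
  \Big(\frac12+\frac{\phi_b-\phi_v}{2(1-\omega)}\Big)\bigg)
  =1+\omega+\phi_b-\bar\phi=\nu+\phi_b,
\]
where the term $v=b$ accounts for the offer $(b,b)$. A bin $b\in O$ can win only
against a bin $v$ with $M_v\ge M_b$, and every such $v$ lies in $O$. This gives
the last assertion, and also $r_b\le2\omega\le1/2$. Since
$1/2\le\nu+\phi_b\le2$, the bounds \eqref{eq:rates} follow in this case too.
\end{proof}

The next lemma shows that one bid controls all $D$ coordinates individually.

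\begin{lemma}[Bids realize the target drifts]\label{lem:bids}
If $b$ is not congested, then for every $i$,
\[
  \big|\EE[\phi_b\mid i\in R]-\alpha_{b,i}\big|
  \le\frac{|\alpha_{b,i}|}{100}+\frac1\rho.
\]
\end{lemma}

\begin{proof}
We drop the index $b$. Put $\kappa:=100/a=10^{-5}$ and $\sigma:=3600/\rho$, so that
$\sigma\sqrt f=\kappa$. From $h^2\le4H/\rho^2$ we get
$\alpha_j^2\le10^4(1+H(y_j))/\rho^2$. As $U\le K$, it follows that
$\frac1D\sum_j\alpha_j^2\le\sigma^2$. Since $(D-1)/(D-f)\le2$,
\[
  \sum_jz_j=0,\qquad|z_j|\le4\kappa,\qquad|z_j|\le2|\alpha_j|+2\sigma,\qquad
  \frac1D\sum_jz_j^2\le4\sigma^2.
\]
Given $j\in R$, the rest of $R$ is a sample without replacement from
$[D]\setminus\{j\}$. Thus
\[
  \EE[Z(R)\mid j\in R]=\frac{D-f}{D-1}z_j=\alpha_j-\bar\alpha,\qquad
  \operatorname{Var}\big(Z(R)\mid j\in R\big)\le4f\sigma^2=4\kappa^2.
\]
In particular $\EE[Z(R)^2\mid j\in R]\le20\kappa^2$, and
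\begin{equation}\label{eq:rare-clip}
  \PP\{|Z(R)|>1/20\mid j\in R\}\le8000\kappa^2.
\end{equation}

Let $N(x):=x-\clip x$. This function is $1$-Lipschitz and vanishes on
$[-1/10,1/10]$. Since $\EE Z(R')=0$,
\[
  \EE[\phi\mid i\in R]-\alpha_i=\EE N(Z(R))-\EE[N(Z(R))\mid i\in R].
\]
To compare these expectations, let $J$ be a uniform element of $R$, and let $R^i$
be the image of $R$ under the transposition of $i$ and $J$. Then $J$ is uniform on
$[D]$. Given $J=j$, the set $R$ is uniform among the $f$-sets containing $j$, and
so $R^i$ is uniform among those containing $i$. Moreover
$|Z(R^i)-Z(R)|\le|z_i|+|z_J|\le1/20$. Hence
\[
  |N(Z(R^i))-N(Z(R))|\le(|z_i|+|z_J|)\ind_{\{|Z(R)|>1/20\}}.
\]
Condition on $J$ and apply \eqref{eq:rare-clip}. The error is at most
$8000\kappa^2(|z_i|+2\sigma)\le32000\kappa^2(|\alpha_i|+\sigma)$, which is below
the stated bound.
\end{proof}

Define
\[
  \delta_{b,i}:=\EE[r_b-\nu\mid i\in R],\qquad
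  \Gamma_{b,i}:=h(y_{b,i})\,\delta_{b,i}+30\,h(y_{b,i})^2.
\]

\begin{lemma}[Drift of an entry]\label{lem:drift}
In every state, the following hold.
\begin{enumerate}
\item $\Gamma_{b,i}\le137/\rho^2$, and $\Gamma_{b,i}\le-1/\rho^2$ if
$H(y_{b,i})>9$.
\item If $b$ is congested, then $\Gamma_{b,i}\le-h(y_{b,i})/8$ and
$\delta_{b,i}\ge-3/2$.
\item If $b$ is not congested, then $\delta_{b,i}\ge-3/\rho$ for
$y_{b,i}\le-\rho$, and $\delta_{b,i}\ge90/\rho$ for $y_{b,i}\le-25\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h=h(y_{b,i})$, and note that $H(y_{b,i})>9$ exactly when $\rho h>6$. If $b$
is congested, then \eqref{eq:nu} and \eqref{eq:rates} give
$-3/2\le\delta_{b,i}\le-1/4$. Since $30h\le1/8$, this proves (2), and (1) follows
in this case.

Now suppose that $b$ is not congested. Lemmas~\ref{lem:rates} and~\ref{lem:bids}
give $\delta_{b,i}\le102/\rho-49h$. Thus
$\rho^2\Gamma_{b,i}\le102(\rho h)-19(\rho h)^2$. This is at most $137$, and it is
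at most $-1$ when $\rho h\ge6$, which proves (1).

For (3), let $y_{b,i}\le-\rho$, so that $\alpha_{b,i}\ge0$. At most
$KD/H(\Theta)$ entries of bin $b$ have height at least $\Theta$, and $(b,i)$ is
not one of them. Given $i\in R$, any other coordinate lies in $R$ with probability
at most $p$. Therefore
\[
  \PP\{M_b\ge\Theta\mid i\in R\}\le Kf/H(\Theta)=1/\rho.
\]
Lemmas~\ref{lem:rates} and~\ref{lem:bids} now give
$\delta_{b,i}\ge0.99\,\alpha_{b,i}-3/\rho$. Finally, $\alpha_{b,i}\ge96/\rho$ when
$y_{b,i}\le-25\rho$.
\end{proof}

\subsection{Moments at all times}
Only one bin receives each ball. This lets us turn a drift condition for one bin
into a bound for products over any set of bins.

\begin{lemma}[Product moments]\label{lem:product}
Let $V:\RR^D\to(0,\infty)$, and let $V_0$ be at least the value of $V$ at the
initial heights. Suppose that there are numbers $A=A(y,R)$ and $B=B(y,R)$ with
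$A^2\le B\le1/100$ and
\begin{equation}\label{eq:expansion}
  \log V(y+u\ind_R)\le\log V(y)+uA+u^2B\qquad(|u|\le1).
\end{equation}
Put $A_b:=A(y_b,R)$ and $B_b:=B(y_b,R)$. Suppose that, in every state, the
one-step expectation
\[
  x_b:=\frac1p\,\EE\big[(r_b-\nu)A_b+15B_b\big]
\]
is at most $140/\rho^2$, and is at most $-1/\rho^2$ whenever $V(y_b)>V_0$. Then
\[
  \EE\prod_{b\in S}V(y_b(t))\le(300V_0)^{|S|}
  \qquad\text{for all $t\ge0$ and $S\subset[n]$.}
\]
\end{lemma}

\begin{proof}
Fix the state at time $t$. By \eqref{eq:update} and \eqref{eq:expansion}, the
next step multiplies the product by at most $e^\zeta$, where
$\zeta:=\sum_{b\in S}(u_bA_b+u_b^2B_b)$. We have $|u_b|\le1$ and
$\sum_b|u_b|\le5/2$, and the $b$-th term of $\zeta$ is at most
$1.1|u_b|\sqrt{B_b}$ in absolute value. So $|\zeta|\le1$, and the Cauchy--Schwarz
inequality gives $\zeta^2\le3.1\sum_{b\in S}|u_b|B_b$. Hence
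\[
  e^\zeta\le1+\zeta+\zeta^2\le1+\sum_{b\in S}\big(u_bA_b+4.1|u_b|B_b\big).
\]
Given $R$ and $R'$, the variable $u_b$ has mean $(r_b-\nu)/n$, and $|u_b|$ has
mean at most $3.5/n$. It follows that
$\EE e^\zeta\le\prod_{b\in S}e^{px_b/n}$.

Let $\eta:=p/(2n\rho^2)$. If $V(y_b)>V_0$, then
$e^{px_b/n}\le e^{-2\eta}\le1-\eta$. Otherwise
$e^{px_b/n}\le e^{280\eta}\le1+299\eta$. In both cases
$V(y_b)e^{px_b/n}\le(1-\eta)V(y_b)+300\eta V_0$. Thus
\[
  \EE\Big[\prod_{b\in S}V(y_b(t+1))\Bigm|\cF_t\Big]
  \le\prod_{b\in S}\big((1-\eta)V(y_b(t))+300\eta V_0\big).
\]
Expand the right side into products over subsets of $S$. The claim follows by
induction on $t$, for all $S$ at once.
\end{proof}

We need one expansion of $H$. Its derivative is continuous, and
$H''\le\frac32h^2H$ away from $-a$. On $[y-1,y+1]$ we have
$h\le\frac a{a-1}h(y)$ and $H\le e^{2/a}H(y)$. Taylor's formula therefore gives
\begin{equation}\label{eq:taylor}
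  H(y+u)\le H(y)\big(1+h(y)u+h(y)^2u^2\big)\qquad(|u|\le1).
\end{equation}

\begin{proposition}[Few entries pass the barrier]\label{prop:upper-tail}
For all $t\ge0$, $i\in[D]$ and $S\subset[n]$,
\begin{equation}\label{eq:H-moment}
  \EE\prod_{b\in S}H(y_{b,i}(t))\le2700^{|S|}.
\end{equation}
In particular, for every $u\ge0$,
\begin{equation}\label{eq:crude}
  \PP\Big\{\max_{b,i}y_{b,i}(t)\ge u\Big\}\le nD\,e^{-2u/a}.
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:product} to $V(y):=H(y_i)$, with $V_0:=9$. By
\eqref{eq:taylor} we may take $A=h(y_i)\ind_{\{i\in R\}}$ and $B=A^2$. Then
$x_b\le\Gamma_{b,i}$, so Lemma~\ref{lem:drift}(1) gives the hypothesis. For
\eqref{eq:crude}, use Markov's inequality and $H(u)\ge2700e^{2u/a}$.
\end{proof}

\begin{proposition}[The references stay near the averages]\label{prop:lower-tail}
For all $t\ge0$ and $u\ge1$,
\[
  \PP\Big\{\max_i\big(-\bar y_i(t)\big)\ge\rho+24\rho(8+u)\Big\}\le e^{-nu/2}.
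\]
\end{proposition}

\begin{proof}
Fix $i$. Put $\theta:=1/(24\rho)$ and $d(y):=(-y_i-\rho)_+$, and define
\[
  V(y):=\cosh\big(\theta d(y)\big)\,\big(K+U(y)\big),\qquad V_0:=4K.
\]
Write $\tau:=\tanh(\theta d(y))$, $H_j:=H(y_j)$ and $h_j:=h(y_j)$. The two factors
of $V$ satisfy \eqref{eq:expansion} with, respectively,
\begin{align*}
  A^{(1)}&=-\theta\tau\ind_{\{i\in R\}},&
  B^{(1)}&=\theta^2\ind_{\{i\in R\}},\\
  A^{(2)}&=\frac{\sum_{j\in R}h_jH_j}{D(K+U)},&
  B^{(2)}&=\frac{\sum_{j\in R}h_j^2H_j}{D(K+U)}.
\end{align*}
The first line uses $(\log\cosh)''\le1$, and the second uses \eqref{eq:taylor}. By
the Cauchy--Schwarz inequality, $(A^{(2)})^2\le B^{(2)}\le4/a^2$. So we may take
$A:=A^{(1)}+A^{(2)}$ and $B:=2(B^{(1)}+B^{(2)})$. Evaluating at $y=y_b$ gives
$x_b=x'+x''$, where
\[
  x':=-\theta\tau\delta_{b,i}+30\theta^2,\qquad
  x'':=\frac1{D(K+U)}\sum_jH_j\Gamma_{b,j}.
\]

Suppose first that $b$ is congested. We have $h_jH_j\ge\frac2\rho(H_j-1)$ for
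every $j$, since $H_j\ge1$ implies $h_j\ge2/\rho$. Lemma~\ref{lem:drift}(2) and
$U>K$ then give
\[
  x''\le-\frac{U-1}{4\rho(K+U)}\le-\frac1{12\rho},\qquad
  x'\le\frac1{16\rho}+30\theta^2.
\]
Hence $x_b\le-1/\rho^2$.

Suppose next that $b$ is not congested. Lemma~\ref{lem:drift}(1) gives
$x''\le9\cdot137/(K\rho^2)\le1/\rho^2$. Since $\tau=0$ for $y_{b,i}\ge-\rho$,
Lemma~\ref{lem:drift}(3) gives $x'\le3\theta/\rho+30\theta^2\le1/\rho^2$. Thus
$x_b\le2/\rho^2$. If moreover $V(y_b)>4K$, then $\cosh(\theta d(y_b))>2$, so
$y_{b,i}\le-25\rho$ and $\tau\ge3/4$. In that case
\[
  x'\le-\frac34\cdot\frac{90\theta}\rho+30\theta^2\le-\frac2{\rho^2},
\]
and again $x_b\le-1/\rho^2$.

Lemma~\ref{lem:product} with $S=[n]$ now gives
$\EE\prod_bV(y_b(t))\le(1200K)^n$. Since
$V(y)\ge\frac K2e^{-\theta(y_i+\rho)}$,
\[
  \EE\exp\big(-\theta n(\bar y_i(t)+\rho)\big)\le2400^n\le e^{8n}.
\]
Markov's inequality and a union bound over $i$ bound the probability in the
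statement by $De^{-nu}\le e^{-nu/2}$.
\end{proof}

\subsection{Entries above the threshold}
Put $L:=\log(nD)\le2n^{1/10}$. The bound \eqref{eq:crude} gives heights $O(L)$,
which is enough when $f\ge L^2$. Until Proposition~\ref{prop:top} we assume that
$f<L^2$, and we fix the time $m$. Define
\[
  \ell:=\lceil L^2\rceil,\qquad w:=\lceil4\ell n/p\rceil,\qquad
  k_*:=\lceil\log_2\log_2n\rceil,\qquad
  \beta_k:=\max\Big\{\frac{2^{-2^k}}{200f},\ \frac{L^2}n\Big\}.
\]
Since $400fL^2\le n$, we have
\begin{equation}\label{eq:beta}
  \beta_k\le\beta_0=\frac1{400f},\qquad200f\beta_k^2\le\beta_{k+1},\qquad
  \beta_{k_*}=\frac{L^2}n.
\end{equation}
For $0\le k\le k_*+1$, let $I_k$ be the set of integers $t\ge0$ with
$m-(k_*+1-k)w\le t\le m$. Note that $|I_0|\le e^{2L}$.

A step $s$ is an \emph{$i$-step} if $i\in R_s$. It is \emph{$v$-high for $(b,i)$}
if it is an $i$-step, bin $b$ receives the ball, and $y_{b,i}(s-1)\ge v$. We use
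the following events.
\begin{itemize}
\item $\cA$: at all times in $I_0$, all heights are at most $L^2/2$. Also, for all
$i$ and all $t\in I_1$ with $t\ge w$, there are at least $2\ell n$ $i$-steps in
$(t-w,t]$.
\item $\cB_k$: at all times in $I_k$, every column has at most $\beta_kn$ entries
of height at least $\Theta+k$.
\end{itemize}
By \eqref{eq:crude} and Chernoff's inequality,
\begin{equation}\label{eq:A}
  \PP(\cA^c)\le e^{3L}\big(e^{-L^2/a}+e^{-\ell n/2}\big).
\end{equation}
By \eqref{eq:H-moment}, the probability that a given column has at least
$q:=\lceil\beta_0n\rceil\ge L^2$ entries of height at least $\Theta$ at a given
time is at most
\[
  \binom nq\Big(\frac{2700}{H(\Theta)}\Big)^q
  \le\Big(\frac{2700e}{\beta_0K\rho f}\Big)^q\le2^{-q}.
\]
Therefore
\begin{equation}\label{eq:B0}
  \PP(\cB_0^c)\le e^{3L}2^{-L^2}.
\end{equation}

Below, ``the last $N$ $i$-steps'' are counted up to time $t$, and mean all of them
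if there are fewer than $N$. On $\cA$, for $t\in I_1$, the last $2\ell n$
$i$-steps lie in $(t-w,t]$.

\begin{lemma}[A high entry has a recent witness]\label{lem:witness}
Suppose that $\cA$ holds. Let $t\in I_1$ and $v\ge0$, and let $g\in[1,\ell]$ be an
integer. If $y_{b,i}(t)\ge v+g$, then for some integer $j\in[g,\ell]$, at least
$j$ of the last $2jn$ $i$-steps are $v$-high for $(b,i)$.
\end{lemma}

\begin{proof}
Let $t_0$ be the least time such that $y_{b,i}\ge v$ throughout $[t_0,t]$. The
initial height is negative, so $t_0\ge1$ and $y_{b,i}(t_0)<v+1$. Let $N'$ be the
number of $i$-steps in $(t_0,t]$, and let $N$ be the number of these in which $b$
receives the ball. All of the latter are $v$-high. By \eqref{eq:nu} and
\eqref{eq:update},
\[
  N-\frac{3N'}{4n}\ge y_{b,i}(t)-y_{b,i}(t_0)>g-1.
\]
So $N\ge g$ and $N'\le2Nn$. If $N'\le2\ell n$, take $j:=\min\{N,\ell\}$.

If $N'>2\ell n$, consider the last $2\ell n$ $i$-steps. Over these steps the
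reference $s_i$ rises by at least $3\ell/2$. The height is at most $L^2/2$ before
them and nonnegative after them. So $b$ receives the ball in at least
$3\ell/2-L^2/2\ge\ell$ of them, and we take $j:=\ell$.
\end{proof}

\begin{lemma}[From one level to the next]\label{lem:levels}
Let $0\le k\le k_*$, $t\in I_{k+1}$ and $i\in[D]$. For all integers
$g\in[1,\ell]$ and $q\ge1$,
\[
  \PP\Big(\cA\cap\cB_0\cap\cB_k\cap
  \big\{|\{b:y_{b,i}(t)\ge\Theta+k+g\}|\ge q\big\}\Big)
  \le\frac1{q!}\Big(2n\beta_k(11f\beta_k)^g\Big)^q.
\]
\end{lemma}

\begin{proof}
Condition on the whole sequence of supports $(R_s)$. The offers and the
algorithm's randomness remain independent. Write $\beta:=\beta_k$, and let
``high'' mean $(\Theta+k)$-high in column $i$. Call a step \emph{calm} if, just
before it, every column has at most $\beta_0n$ entries of height at least
$\Theta$, and at most $\beta n$ entries of height at least $\Theta+k$. On
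$\cB_0\cap\cB_k$, every step in $(t-w,t]$ is calm.

In a calm step, at most $f\beta_0n\le n/4$ bins have $M_v\ge\Theta$, so $O$ is not
reset. At most $f\beta n$ bins have $M_v\ge\Theta+k$. By Lemma~\ref{lem:rates},
given the past, a calm $i$-step is high for a specified bin with probability at
most $2f\beta/n$. Only $\beta n$ bins are eligible, so it is high for some bin
with probability at most $\beta n\cdot2f\beta/n$.

Call a set of $j$ steps \emph{admissible} if $g\le j\le\ell$ and the set is
contained in the last $2jn$ $i$-steps. Give such a set the weight
$\beta n(2f\beta/n)^j$. On the event in the statement, Lemma~\ref{lem:witness}
yields $q$ admissible sets of calm steps, each consisting of high steps for a
single bin. These sets are disjoint, since a step has one recipient.

Fix $q$ disjoint admissible sets and reveal the steps in order. The first step of
each set must be high for some bin. Every later step of the set must be high for
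that same bin. So the probability that the sets have the above property is at most
the product of their weights. The total weight of all admissible sets is at most
\[
  \beta n\sum_{j\ge g}\binom{2jn}j\Big(\frac{2f\beta}n\Big)^j
  \le\beta n\sum_{j\ge g}(4ef\beta)^j\le2n\beta(11f\beta)^g.
\]
A union bound over unordered families of $q$ sets proves the lemma.
\end{proof}

\begin{proposition}[The highest entry]\label{prop:top}
There is an absolute constant $C_1$ such that, for all $1\le f\le D/2$ and all
$m\ge0$,
\[
  \PP\Big\{\max_{b,i}y_{b,i}(m)>\log_2\log n
  +C_1\Big(\sqrt f+\frac{\log D}{\log n}\Big)\Big\}\le e^{-2L}.
\]
\end{proposition}

\begin{proof}
If $f\ge L^2$, use \eqref{eq:crude} with $u=2aL\le2a\sqrt f$.

Suppose that $f<L^2$. For $k<k_*$, apply Lemma~\ref{lem:levels} with $g=1$ and
$q=\lceil\beta_{k+1}n\rceil\ge L^2$. By \eqref{eq:beta}, its bound is at most
\[
  \Big(\frac{22e\,nf\beta_k^2}q\Big)^q\le\Big(\frac{22e}{200}\Big)^q\le2^{-L^2}.
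\]
Summing over $t\in I_{k+1}$ and $i$, we obtain
\begin{equation}\label{eq:Bk}
  \PP(\cA\cap\cB_0\cap\cB_k\cap\cB_{k+1}^c)\le e^{3L}2^{-L^2}.
\end{equation}

Now apply the lemma with $k=k_*$, $t=m$, $q=1$ and
$g:=\lceil10L/\log n\rceil\le\ell$. Here
$11f\beta_{k_*}\le11L^4/n\le n^{-1/2}$. Summing over $i$ gives
\begin{equation}\label{eq:last}
  \PP\Big(\cA\cap\cB_0\cap\cB_{k_*}\cap
  \Big\{\max_{b,i}y_{b,i}(m)\ge\Theta+k_*+g\Big\}\Big)
  \le2DL^2e^{-5L}\le e^{-3L}.
\end{equation}
For large $n$, the bounds \eqref{eq:A}, \eqref{eq:B0}, \eqref{eq:last} and the
$k_*$ instances of \eqref{eq:Bk} sum to at most $e^{-2L}$. It remains to note that
$\Theta=O(\sqrt f)$, $k_*\le\log_2\log n+2$ and $g\le11+10\log D/\log n$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Proposition~\ref{prop:lower}.

For the upper bound, run Algorithm~\ref{alg}. It does not depend on $m$, and each
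step takes $O(nD)$ arithmetic operations. Insert Proposition~\ref{prop:top}, and
Proposition~\ref{prop:lower-tail} with $u=1$, into \eqref{eq:split}. Since
$\rho=O(\sqrt f)$, this gives \eqref{eq:UB} outside an event of probability at
most $e^{-2L}+e^{-n/2}\le1/(nD)$.

For the expectation, let $u_0$ be the height bound in
Proposition~\ref{prop:top}. That proposition and \eqref{eq:crude} give
\[
  \EE\Big(\max_{b,i}y_{b,i}(m)\Big)_+
  \le u_0+2aLe^{-2L}+\int_{2aL}^\infty e^{L-2u/a}\,du\le u_0+1.
\]
Integrating the tail in Proposition~\ref{prop:lower-tail} gives
$\EE\max_i(-\bar y_i(m))\le C\sqrt f$. By \eqref{eq:split}, the right side of
\eqref{eq:UB} also bounds $\EE\Gap(m)$, after enlarging $C$.
\end{proof}

\end{document}
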